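\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{VANISHING OF THE CRITICAL FIELD FOR STOCHASTIC IONIZATION OF THE THREE-DIMENSIONAL RELATIVISTIC HYDROGEN-LIKE ATOM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Highly excited classical orbits of the three-dimensional relativistic hydrogen-like atom with angular momentum $L<Z\alpha$ are studied in a linearly polarized monochromatic field. For every charge and frequency, and all such $L$ outside a discrete set, we prove that an arbitrarily weak field ionizes them with probability tending to one as the nuclear radius tends to zero. The critical field of these orbits is therefore zero in the point-nucleus limit.
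\end{abstract}

\section*{Introduction}

A highly excited atom in a microwave field is a standard example of the transition to chaos. In the classical theory \cite{Jen,CGS} the electron stays bound in a weak field and diffuses to ionization once neighbouring resonances overlap \cite{Chi}. Matrasulov \cite{M1} applied this criterion to the one-dimensional relativistic atom. For the resonance of order $k$, with action $n_k$, he obtained the critical field
\begin{equation}\label{old}
\eps_{cr}=k^{2/3}(\pi Z\alpha)^3\,n_k^{-2}\,(n_k^2+\pi^2Z^2\alpha^2)^{-1}.
\end{equation}
He later treated three-dimensional orbits with $L\gg Z\alpha$, which are nearly closed \cite{M2}, and a nucleus of finite size with $Z>137$, holding $L$ fixed near $Z\alpha$ \cite{M3}. These estimates all give a positive threshold. They rest on the overlap criterion and do not determine an ionization probability.

The one-dimensional orbits have $L=0$. They lie inside the region $L<Z\alpha$, where a relativistic electron spirals into the nucleus \cite{Boy,OR}. In the present paper we treat this region in three dimensions, using the exact equations of motion and a nucleus of radius $R$. We prove that, for highly excited orbits and every sufficiently small fixed amplitude $\eps>0$, the ionization probability tends to one as $R\to0$. This holds for every charge and frequency and for all $L\in(0,Z\alpha)$ outside a discrete set. In particular it holds for all small $L>0$. So no positive threshold such as (\ref{old}) survives once the electron may leave the line. The precise statement is the Theorem in the section on the critical field.

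The mechanism is that a passage through the nucleus turns the orbit by an angle of order $\ln(1/R)$ which depends on $L$. The field changes $L$ slightly, and this makes the next angle random. The main difficulty is that the electron also makes excursions into $L>Z\alpha$ that we cannot control, and these might undo the randomization. We exclude this by using the fixed sign of the twist.

Several ideas come from earlier work. Unbounded winding as an obstacle to regularizing a collision appears in \cite{McG,BFG}. Random continuation through a singularity is called spontaneous stochasticity \cite{DMR}. Limit theorems for a strong shear are proved in \cite{BDZ}, and drift by switching between twist maps in \cite{Moe}. Chaos induced by a core is discussed for alkali atoms in \cite{BCS}. Our expansion over one revolution is a relativistic three-dimensional form of the Kepler map \cite{CGS,GK}. No theorem from these papers is used in the proofs.

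The electron mass and the speed of light are set to one, and $g=Z\alpha$.

\section*{Three-dimensional model}

We take the nucleus to be a uniformly charged ball:
\begin{equation}\label{ham}
H_R=\gamma(\B p)-U_R(r)+\eps x_3\cos\omega t,\qquad \gamma(\B p)=\sqrt{1+p^2},
\end{equation}
where $U_R=g/r$ for $r\ge R$ and $U_R=g(3R^2-r^2)/(2R^3)$ for $r\le R$. An orbit \emph{escapes}, or is ionized, if $r\to\infty$ as $t\to+\infty$. Time is taken modulo $2\pi/\omega$ except when durations are measured.

Consider first \emph{point orbits}, for which the potential is $-g/r$ everywhere. Let $\B e$ be the unit vector along $x_3$, and put
\[
E=\gamma-g/r,\quad \B L=\B r\times\B p,\quad \B n=\B r/r,\quad \B v=\B p/\gamma,\quad \B f=-\eps\B e\cos\omega t .
\]
Then $\dot E=\B f\cdot\B v$ and $\dot{\B L}=\B r\times\B f$. Also $rp_r=\sigma w$, where $\sigma=\pm1$ and $w^2=(g+Er)^2-r^2-L^2$. With $r$ as the independent variable,
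\begin{equation}\label{req}
\begin{aligned}
\frac{dt}{dr}&=\sigma\frac{g+Er}{w},&
\frac{d\B n}{dr}&=\sigma\frac{\B L\times\B n}{rw},\\
\frac{dE}{dr}&=\B f\cdot\Big(\B n+\sigma\frac{\B L\times\B n}{w}\Big),&
\frac{d\B L}{dr}&=\sigma\frac{r(g+Er)}{w}\,\B n\times\B f .
\end{aligned}
\end{equation}
For $L<g$ put $\mu=\sqrt{g^2-L^2}$ and $\kappa=L/\mu$. Define $\B m$ by $\B n=\exp(\sigma\mu^{-1}\ln r\;\B L\times)\,\B m$, which is a rotation about $\B L$ by $\sigma\kappa\ln r$. Write $\zeta=(t,E,\B L,\B m)$.

\begin{lemma}\label{coll}
On an arc that ends or begins at the origin with limiting $L<g$, the variable $\zeta$ has a limit $\zeta(0)$. Every $\zeta(0)$ with $L<g$ belongs to exactly one incoming and one outgoing arc. For small $r$, $\zeta(r)$ is analytic in $\zeta(0)$ and $\eps$, and $\zeta(r)=\zeta(0)+O(r)$ locally uniformly.
\end{lemma}

\begin{proof}
The substitution removes the singular term of (\ref{req}), because $(1/w-1/\mu)/r$ is bounded. The new right-hand side is holomorphic in $(\zeta,\eps)$ and is bounded for real values. In a small complex neighbourhood the rotation and its inverse are $O(r^{-1/8})$, so the right-hand side and its derivatives are $O(r^{-1/2})$. This bound is integrable, and Picard iteration from $r=0$ gives all the claims.
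\end{proof}

Let $\Sigma$ be the set of collision data $\zeta$ with $0<L<g$. The pair $(\B L,\B m)$ is a point of $T^*S^2$. We give $\Sigma$ the symplectic form $\varpi=\varpi_{T^*S^2}-dE\wedge dt$ and the associated volume $\nu$. The function $L$ generates the rotations $Q_\theta$ of $\B m$ about $\B L$. Their orbits are circles lying over the points $y=(t,E,\B L)$.

A \emph{leg} is the point orbit that leaves the origin with data $\zeta\in\Sigma$. Let $\cD$ be the open set of $\zeta$ whose leg returns to the origin with data $F\zeta\in\Sigma$. The map $F$ is injective and analytic. It is also symplectic, since the restriction of $d\B p\wedge d\B r-dH\wedge dt$ to a small sphere is $\varpi+O(r\ln r)$. The flux of phase volume through a small sphere is $\nu$. On the union of all legs the volume $d^3r\,d^3p\,dt$ equals $d\nu\,d\tau$, where $\tau$ is the time since departure.

Now let an orbit of (\ref{ham}) cross the nucleus. Continuing its two outer arcs to the origin as point orbits gives incoming data $\zeta^-$ and outgoing data $\zeta^+$. The map $\zeta^-\mapsto\zeta^+$ is injective and preserves $\nu$. With $\Lambda=\ln(1/R)$ we have, uniformly on compact subsets of $\Sigma$,
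\begin{equation}\label{pass}
\zeta^+=Q_{\Theta(L)}\zeta^-+O(R\Lambda),\qquad \Theta(L)=2\Lambda\kappa(L)+\Theta_0(L),
\end{equation}
where $\Theta_0$ is smooth and independent of $R$.

To see this, rescale lengths and times by $R$ and momenta by $1/R$. Inside the nucleus the motion becomes an $O(R)$ perturbation of the zero-energy motion for $p-g(3-r^2)/2$. There $(rp_r)^2=g^2r^2(3-r^2)^2/4-L^2$, which is increasing on $[0,1]$ and has one simple zero. The orbit therefore leaves the ball transversally, after a bounded rescaled time, turned by a smooth angle $\Theta_0(L)$. Each outer arc adds $\Lambda\kappa$, by Lemma \ref{coll}. Note that $\kappa'=g^2/\mu^3>0$.

\section*{Random phases}

In this section $\eps>0$ is fixed and need not be small. Dropping the error in (\ref{pass}) gives the \emph{ideal sequences}
\begin{equation}\label{seq}
\zeta_j^+=Q_{\theta_j}\zeta_j^-,\qquad \zeta_{j+1}^-=F\zeta_j^+,
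\end{equation}
with $\theta_j=\Theta(L_j)$. We continue them in both directions as far as possible, and set missing entries equal to the point at infinity of $\Sigma$. Let $\PP_\Lambda$ be the law of the sequence when $\zeta_0^-$ is distributed according to $\nu$. Every sequence $\Lambda\to\infty$ has a subsequence along which $\PP_\Lambda$ converges vaguely to a measure $\PP$. Fix such a limit.

Under $\PP_\Lambda$ and under $\PP$, each coordinate has law at most $\nu$ on $\Sigma$. Approximating indicators in $L^1(\nu)$ by continuous functions, we see that convergence holds for events that confine finitely many coordinates to relatively compact Borel sets. It follows that $\PP$ is carried by maximal sequences (\ref{seq}), now with unspecified angles $\theta_j$. It is invariant under the shift of indices wherever the shift is defined.

We shall use the variables
\begin{equation}\label{drift}
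\B A=-\frac\eps\omega\B e\sin\omega t,\qquad \B P=\B p-\B A,\qquad \tilde E=\gamma(\B P)-\frac gr .
\end{equation}
On a point orbit they satisfy
\begin{equation}\label{drift2}
\dot{\B P}=-\frac{g\B n}{r^2},\qquad |\tilde E-E|\le\frac\eps\omega,\qquad \Big|\frac{d\tilde E}{dt}\Big|\le\frac{g\eps}{\omega r^2}.
\end{equation}

\begin{lemma}\label{leak}
For $\nu$-almost every $\zeta\notin\cD$ the leg escapes. Almost everywhere for $\PP$, a sequence is infinite in the future if and only if it is infinite in the past.
\end{lemma}

\begin{proof}
\emph{High energy.} Suppose a point orbit has a large energy $E_0$ at some instant. We have $\frac d{dt}(\B r\cdot\B P)=E-1/\gamma-\B v\cdot\B A$. As long as $E_0/2\le E\le2E_0$, this derivative exceeds $E_0/4$, while $|\B r\cdot\B P|\le g+3E_0r$. Hence $r\ge|t-t_*|/12-1$ for some $t_*$.

Use $|\dot E|\le\eps$ for $|t-t_*|\le24$ and (\ref{drift2}) at other times. The change of $E$ is then bounded independently of $E_0$, so the assumption on $E$ persists. Thus the orbit escapes or hits the origin. A leg that starts with large energy escapes, because $\B r\cdot\B P$ starts at $\mu>0$ and increases, whereas its limit at a collision is nonpositive.

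\emph{Low energy.} After integration over angles, $d^3r\,d^3p=(4\pi)^2r^2p\gamma\,dr\,dE$. In the band $-2N\le E\le-N$ we have $r\le g/N$ and $r^2p\gamma\le g^2$. Its volume is therefore bounded uniformly in $N$. Crossing the band takes time at least $N/\eps$, so the legs that cross it have measure $O(1/N)$. Hence $E$ is bounded below on almost every leg.

\emph{Legs outside $\cD$.} If a leg ends in finite time, then $r\to0$, and $E$ and $\B L$ converge, with limiting $L\le g$. The limit $L=0$ occurs on a null set, by Lemma \ref{coll}. A leg with limit $L=g$ and $|E|<N$ crosses all sufficiently small spheres with $|L-g|<\eta$ and $|E|<N$. The flux of such states is $O(\eta)$ for every $\eta$, so these legs form a null set by Fatou's lemma.

Almost every infinite leg spends finite time in each of the finite-volume sets $\{r\le N,\ |E|\le N\}$. Recall that $|\dot r|\le1$, $|\dot E|\le\eps$, and $E$ is bounded below. So either $r\to\infty$ or $E$ is unbounded above, and in the second case the leg escapes as well.

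\emph{Sequences.} Restrict $\PP$ to the sequences that begin at index $0$. By shift invariance, the laws of all their $\zeta_j^+$ add up to at most $\nu$. The low-energy argument therefore applies to these sequences, and $E_j$ is bounded below. Since $\nu\{|E|\le N\}<\infty$, an infinite future would force $|E_j|\to\infty$, and so $E_j\to+\infty$. This is impossible, because a leg of large energy escapes. Thus a finite past implies a finite future. The converse follows by time reversal.
\end{proof}

Let $\cW\subset\cD$ be a connected open set on which the Poisson bracket $\{L,L\circ F\}$ is not identically zero. By analyticity the bracket is then nonzero almost everywhere on $\cW$. The next lemma assumes nothing about the legs outside $\cW$.

\begin{lemma}\label{fresh}
Under $\PP$, on the event that the past is infinite and $\zeta_{-1}^+\in\cW$, the angle $\theta_0$ is uniform and independent of $\zeta_0^-$. On the event that the future is infinite and $\zeta_0^+\in\cW$, it is uniform and independent of $\zeta_0^+$.
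\end{lemma}

\begin{proof}
Let $\Omega_n$ be the open set of $\xi=(\zeta_0^-,\theta_0,\dots,\theta_{n-1})$, with the angles prescribed freely, for which (\ref{seq}) defines $\zeta_n^-$. The functions $L_0,\dots,L_n$ are analytic on $\Omega_n$, and $L_j$ does not depend on $\theta_i$ for $i\ge j$. Put
\[
\ell=(L_0,\dots,L_{n-1}),\qquad \Phi=\big(\theta_j-\Theta(L_j)\big)_{j<n}.
\]
Let $\pi_{n,\Lambda}$ and $\pi_n$ be the laws of $\xi$ under $\PP_\Lambda$ and $\PP$. The map $\xi\mapsto(\zeta_0^-,\Phi)$ has unit Jacobian. So $\pi_{n,\Lambda}$ is the measure that the volume $d\nu\,d\theta$ induces on the level set $\Phi=0$.

\emph{Step 1: neutral vectors.} Call $G_\lambda=\sum_{j<n}\lambda_j\,\partial/\partial\theta_j$ \emph{neutral} at $\xi$ if $\sum\lambda_j\,dL_j=0$ there. We claim that a neutral vector annihilates $L_0,\dots,L_n$. Since $F$ is symplectic and $L$ generates $Q_\theta$,
\[
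(\zeta_n^-)^*\varpi-(\zeta_0^-)^*\varpi=\sum_{j<n}dL_j\wedge d\theta_j .
\]
Evaluating on a neutral $G_\lambda$ and any vector $V$ gives
\[
\varpi\big(d\zeta_n^-G_\lambda,\,d\zeta_n^-V\big)=\sum_{j<n}(G_\lambda L_j)\,d\theta_j(V).
\]
Vectors $V$ with $d\theta(V)=0$ produce every variation of $\zeta_n^-$. Hence $d\zeta_n^-G_\lambda=0$, and in particular $G_\lambda L_n=0$. Taking $V$ arbitrary now gives $G_\lambda L_j=0$ for $j<n$.

\emph{Step 2: fields dual to $\Phi$.} Work near a point where $d\ell$ has locally constant rank, and let $\mathcal N\subset\mathbb R^n$ be its range. The neutral vectors are the $G_\lambda$ with $\lambda\in\mathcal N^\perp$. We have $d\Phi=d\theta-\Lambda\Gamma\,d\ell$, where the diagonal matrix $\Gamma$ converges smoothly to $\operatorname{diag}(2\kappa'(L_j))$.

Because this limit is \emph{definite}, $\mathbb R^n=\mathcal N^\perp\oplus\Gamma\mathcal N$. We can therefore write the $i$th basis vector as $e_i=\lambda^i-\Gamma\,d\ell(V^i)$, with $\lambda^i\in\mathcal N^\perp$ and vector fields $V^i$, all converging smoothly as $\Lambda\to\infty$. By Step 1,
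\[
d\Phi\big(G_{\lambda^i}+V^i/\Lambda\big)=e_i+O(1/\Lambda).
\]
After multiplication by a matrix $I+O(1/\Lambda)$ we obtain fields $Y_i$ with $d\Phi(Y_i)=e_i$ exactly. They converge smoothly to neutral fields.

\emph{Step 3: the rank is locally constant $\pi_n$-almost everywhere.} Let $\mathcal Z_n\subset\Omega_n$ be the set where the rank of $(dL_0,\dots,dL_n)$ is not locally constant. It has zero volume, by analyticity. It is invariant under the local flows of neutral fields, by Step 1. We show by induction that $\pi_n(\mathcal Z_n)=0$, starting from $\mathcal Z_0=\emptyset$.

If $\pi_{n-1}(\mathcal Z_{n-1})=0$, then Step 2 applies near $\pi_n$-almost every point. Take a cutoff $\chi\ge0$ supported near such a point, and let $\Psi_s$ be the time-one map of $\sum s_iY_i$. It carries the level $\Phi=0$ to the level $\Phi=s$, and its Jacobian is bounded above and below. So for small $s_0$ and continuous $\varphi\ge0$,
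\[
\int_{|s|\le s_0}ds\int\chi\,(\varphi\circ\Psi_s)\,d\pi_{n,\Lambda}\le C\int\varphi\,d\nu\,d\theta .
\]
In the limit, $\int(\Psi_s)_*(\chi\pi_n)\,ds$ is absolutely continuous, where now $\Psi_s$ preserves $\mathcal Z_n$. Hence $\int_{\mathcal Z_n}\chi\,d\pi_n=0$, which completes the induction.

\emph{Step 4: equidistribution.} Work near a point where Step 2 applies and $\partial L_n/\partial\theta_{n-1}\ne0$. By Step 3, this describes $\pi_n$-almost every point with $\zeta_{n-1}^+\in\cW$. The field $V=\partial/\partial\theta_{n-1}-Y_{n-1}$ satisfies $d\Phi(V)=0$. Its divergence with respect to $\pi_{n,\Lambda}$ therefore equals its divergence with respect to $d\nu\,d\theta$, which is bounded. By Step 1, $VL_n$ converges to $\partial L_n/\partial\theta_{n-1}$. For smooth $\varphi$ of small support and an integer $k\ne0$, integration by parts along $V$ gives
\[
\int\varphi\,e^{ik\Theta(L_n)}\,d\pi_{n,\Lambda}=O(1/\Lambda).
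\]
So under $\PP$, on the event $\zeta_{n-1}^+\in\cW$, the angle $\theta_n$ is uniform and independent of $\xi$.

Shift the indices by $n$ and let $n\to\infty$ to obtain the first claim. The second follows in the same way from $F^{-1}$ and $-\Theta$, since only the definiteness of $\Gamma$ was used.
\end{proof}

Let $h^\pm\nu$ be the law of $\zeta_0^\pm$ under $\PP$ restricted to the sequences that are infinite in both directions. Then $h^+=h^-\circ F$ on $\cD$. Also $h^+=0$ outside $\cD$ and $h^-=0$ outside $F\cD$. Let $u^+(y)$ and $u^-(y)$ be the averages of $h^+1_{\cW}$ and $h^-1_{F\cW}$ over the circle above $y$. Lemmas \ref{leak} and \ref{fresh} give
\begin{equation}\label{key}
h^+(\zeta)\ge u^-(y),\qquad h^-(\zeta)\ge u^+(y)\qquad\text{almost everywhere.}
\end{equation}

\section*{Relativistic Kepler map}

We now take the field to be weak and compute its effect over one leg. The field-free outgoing orbit with $E=1$ is found from (\ref{req}), using $w=\sqrt{\mu^2+2gr}$ as a parameter. Its complex position in the orbital plane, with the direction at infinity along the real axis, is
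\[
X=\frac{(w-\mu)^{1+i\kappa}(w+\mu)^{1-i\kappa}}{2g},\qquad
\tau=(w-\mu)+\frac{(w-\mu)^2(w+2\mu)}{6g^2}.
\]
The Fourier amplitudes of its velocity are
\begin{equation}\label{beta}
\beta_\pm(L)=\int_0^\infty\dot Xe^{\pm i\omega\tau}d\tau
=\frac1g\int_\mu^\infty(w+iL)\Big(\frac{w-\mu}{w+\mu}\Big)^{i\kappa}e^{\pm i\omega\tau}dw .
\end{equation}
The exceptional angular momenta will be the zeros of
\begin{equation}\label{Delta}
\begin{split}
\Delta(L)={}&\big(|\beta_+|^2-|\beta_-|^2\big)\,\Im(\beta_+\beta_-)\\
&\times\big[(\Re\beta_+)^2-(\Re\beta_-)^2\big]\big[(\Im\beta_+)^2-(\Im\beta_-)^2\big].
\end{split}
\end{equation}

\begin{lemma}\label{zeros}
For every $g,\omega>0$, the zeros of $\Delta$ have no accumulation point in $[0,g)$.
\end{lemma}

\begin{proof}
Put $u=w-\mu$, turn the path of integration onto $\arg u=\pm\pi/6$, and integrate by parts. This gives $\beta_\pm=\mp i\omega\int Xe^{\pm i\omega\tau}d\tau$. The integral converges absolutely and is analytic in $L$ near $(-g,g)\cup i\mathbb R$. For real $L$ we have $\overline{\beta_\pm(L)}=\beta_\mp(-L)$, so $\Delta$ continues analytically to the same set.

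Let $I=\beta_+(i\lambda)$ and $J=\beta_+(-i\lambda)$ with $\lambda>0$. Then $\beta_-(i\lambda)=\bar I$ and $\beta_-(-i\lambda)=\bar J$. At $L=i\lambda$ the four factors of $\Delta$ are nonzero constant multiples of
\begin{equation}\label{four}
\Im(I\bar J),\quad |I|^2-|J|^2,\quad \Im(I-J)\Re(I+J),\quad \Im(I+J)\Re(I-J).
\end{equation}
Let $\lambda\to\infty$. Then $\mu=\sqrt{g^2+\lambda^2}\to\infty$ and $\eta=1-\lambda/\mu=O(\mu^{-2})$. In $I$ we have $2gX=u^\eta(u+2\mu)^{2-\eta}$, and in $J$ we have $2gX=u^{2-\eta}(u+2\mu)^\eta$.

Rescale $u$ by $\mu^{-1/2}$, so that $\tau\sim\mu u^2/(2g^2)$. In $I$ the function $X-2\mu^2/g$ is then asymptotic to $2\mu u/g$, and in $J$ the function $X$ is asymptotic to $g\tau/\mu$. Since $-i\omega\int e^{i\omega\tau}d\tau=1$ exactly, dominated convergence gives
\[
I=\frac{2\mu^2}g+(1+o(1))\,e^{i\pi/4}\sqrt{\frac{2\pi\mu}\omega},\qquad J=(1+o(1))\frac{ig}{\omega\mu}.
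\]
All four quantities (\ref{four}) are therefore nonzero for large $\lambda$, and $\Delta\not\equiv0$.
\end{proof}

From now on fix a vector $\B L_0$ that is not parallel to $\B e$, with $0<L_0<g$ and $\Delta(L_0)\neq0$. With $\beta_\pm=\beta_\pm(L_0)$ put
\[
B^+(t)=-\frac{|\B e\times\B L_0|}{2L_0}\big(\beta_+e^{i\omega t}+\beta_-e^{-i\omega t}\big),\qquad B^-(t)=\overline{B^+(-t)} .
\]
Since $|\beta_+|\ne|\beta_-|$, each $B^\pm$ runs along a nondegenerate ellipse centred at $0$. Define $c>0$ by $8c=\min|B^\pm|$. We also need the following fact:
\begin{equation}\label{N2}
\text{no real $t,T$ satisfy both } B^+(t-T)=B^-(t)\text{ and }B^+(t)=B^-(t+T).
\end{equation}

To check it, put $a_\pm=\Im(\beta_\pm e^{\mp i\omega T/2})$. The two equations say that $a_+e^{i\phi}+a_-e^{-i\phi}=0$ for both $\phi=\omega(t\mp T/2)$. If $a_+=a_-=0$, then $\beta_+\beta_-$ is real. Otherwise $|a_+|=|a_-|$ and $\omega T\in\pi\mathbb Z$, so one of the last two factors of (\ref{Delta}) vanishes. Both cases contradict $\Delta(L_0)\ne0$.

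On each circle we use the coordinate $\psi$ defined as follows. Take the field-free outgoing (or incoming) orbit with $E=1$ and the given $\B L,\B m$. Then $\psi$ is the polar angle of its point at infinity, measured from the projection of $\B e$ onto the orbital plane.

The duration of a field-free leg is $2\int(g+Er)\,dr/w$. As $E\uparrow1$ and $L\to L_0$ it equals $T(E)+o(1)$, where
\[
T(E)=2\pi g(1-E^2)^{-3/2}+T_0 .
\]
Indeed, the first term is the integral between the two zeros of $w^2$. The part over $r<0$, which must be subtracted, has a finite limit $-T_0$.

Below, $o(\cdot)$ refers to the joint limit $\eps\to0$, $E\to1$, $\B L\to\B L_0$, uniformly in $t$ and $\psi$. No relation between $\eps$ and $1-E$ is assumed.

\begin{lemma}\label{map}
For outgoing data put $\cE=E+\eps\Re(e^{i\psi}B^+(t))$, and let $\eps$, $|E-1|$ and $|\B L-\B L_0|$ be small. If $\cE\ge1+c\eps$, the leg escapes. If $\cE\le1-c\eps$, it returns with data
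\begin{equation}\label{kep}
\begin{aligned}
E_1&=\cE-\eps\Re\big(e^{i\psi}B^-(t_1)\big)+o(\eps),& \psi_1&=\psi+o(1),\\
t_1&=t+T(\cE)+o\big(1+\eps T'(\cE)\big),& \B L_1&=\B L+O(\eps).
\end{aligned}
\end{equation}
The same holds backward in time for incoming data, with $B^+$ and $B^-$ interchanged and $T$ subtracted from $t$.
\end{lemma}

\begin{proof}
Fix a large radius $\rho$. The constants in $O(\rho^{-1/2})$ below do not depend on $\rho$. Put $\B M=\B r\times\B P$ and $P_r=\B P\cdot\B n$.

\emph{Near zone.} By Lemma \ref{coll}, up to $r=\rho$ the leg is a regular perturbation of the orbit $e^{i\psi}X(\tau)$. The difference between $\tilde E$ and the initial energy is $\int\B f\cdot\B v\,dt-\B A\cdot\B v+O(\eps^2)$. Extend this integral along the field-free orbit to $\tau=\infty$. It becomes $\eps\Re(e^{i\psi}B^+(t))+o(\eps)$. The added tail and the term $\B A\cdot\B v$ are $O(\eps\rho^{-1/2})$, as one integration by parts shows. So at $r=\rho$,
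\begin{equation}\label{near}
\tilde E=\cE+\eps\big(O(\rho^{-1/2})+o(1)\big),\qquad \B M=\B L+O(\eps),
\end{equation}
and $\B n$ is within $O(\rho^{-1/2})+o(1)$ of the direction $\psi$. The incoming orbit $e^{i\psi}\overline{X(-\tau)}$ gives the same relations with $B^-$.

\emph{Far zone.} For $r\ge\rho/2$, and for bounded $M$ in the last two relations, the equations of motion give
\[
\dot{\B M}=\frac{\B A\times\B P}{\gamma(\B p)},\qquad
\dot P_r=-\frac g{r^2}+\frac{M^2}{\gamma(\B P)r^3}+O\Big(\frac\eps{r^2}\Big),\qquad
|\dot{\B n}|\le\frac C{r^2}+\frac{C\eps}r .
\]

Let $\cE\ge1+c\eps$, and assume provisionally that $|\tilde E-\cE|\le c\eps/2$ and $P_r\ge P/2$. Then $P^2\ge c\eps+2g/r$, so $A=o(P)$ and $\dot r\asymp P\ge\sqrt{2g/r}$. Hence $\int dt/r^2=O(\rho^{-1/2})$, which controls $\tilde E$ by (\ref{drift2}). Also $|\dot{\B M}|\le C\eps\dot r$, so $M/r\le C/r+C\eps$ is much smaller than $P$. Both assumptions persist, and $r\to\infty$.

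Now let $b=1-\cE\ge c\eps$. Let $P_0\asymp\rho^{-1/2}$ be the value of $P_r$ at $r=\rho$, and follow the leg until $P_r=-P_0$. Assume provisionally that $|\tilde E-\cE|\le c\eps/2$, $M\le2g$ and $r\ge\rho/2$. The identity
\begin{equation}\label{rad}
\tilde E=\sqrt{1+P_r^2+M^2/r^2}-g/r
\end{equation}
gives $1/r\asymp P_r^2+b$, and we have $-\dot P_r\asymp r^{-2}$. Therefore
\[
\int\frac{dt}{r^2}=O(\rho^{-1/2}),\qquad \int\frac{dt}r=O(b^{-1/2})=O(\eps^{-1/2}).
\]
So $\tilde E$ changes by $O(\eps\rho^{-1/2})$, and $\B n$ by $O(\rho^{-1/2})+o(1)$.

Since $P^2+\eps^2=O(1/r)$, we have $\dot{\B M}=\B A\times\B P/\gamma(\B P)+O(\eps^2/r)$. Integrating the first term by parts, with $\dot{\B P}=O(r^{-2})$, shows that $\B M$ changes by $O(\eps)$. By (\ref{rad}), $r\ge\rho-o(1)$ throughout and $r=\rho+o(1)$ at the end. The provisional assumptions thus persist. The leg then follows an incoming near arc, to which the incoming form of (\ref{near}) applies.

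\emph{Duration.} In the far zone $dt=-(1+O(\eps))S\,dP_r$, where
\[
S=\big(g/r^2-M^2/(\gamma(\B P)r^3)\big)^{-1}.
\]
Through (\ref{rad}), $S$ is the same function of $(P_r,\tilde E,M)$ as without the field. Since $\partial r/\partial\tilde E=S$, we have $\partial\ln S/\partial\tilde E=O(1/b)$. Likewise $\partial\ln S/\partial M=O(1)$.

Compare with the field-free leg that has the constants $\cE$ and $L$. As $T\asymp bT'$ and $b\to0$, the two far-zone times differ by $\eps T'(\cE)(O(\rho^{-1/2})+o(1))$. The near-zone times differ by $o(1)$.

One fixed $\rho$ gives $\B L_1=\B L+O(\eps)$. Since $\rho$ is arbitrarily large, the other relations (\ref{kep}) follow. Time reversal gives the backward statement.
\end{proof}

For small $\delta_1$ and $\eps$, we take
\[
\cW=\{\,E>1-\delta_1,\ \ |\B L-\B L_0|<\delta_1,\ \ \cE<1-c\eps\,\}.
\]
This set is open and connected, and it lies in $\cD$. It remains to check that $\{L,L\circ F\}\not\equiv0$ on it.

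Fix $E\in(1-\delta_1,1)$ and $\B L=\B L_0$. Put $W(t,\psi)=\int x_3(\tau)\cos\omega(t+\tau)\,d\tau$, integrated along the field-free leg. As $\eps\to0$,
\[
E_1-E=\eps\,\partial_tW+O(\eps^2),\qquad L_1-L=-\eps\,\partial_\psi W+O(\eps^2).
\]
By (\ref{kep}) and (\ref{N2}), $\partial_tW\not\equiv0$ if $E$ is close enough to $1$. The function $W$ is a pure first harmonic in $\psi$, so $\partial_\psi W$ is a nonconstant function of $\psi$ for some $t$. Hence $L_1$ depends on $\psi$ for all small $\eps>0$, and (\ref{key}) holds with this $\cW$.

\section*{Critical field}

Call two points $y$ \emph{linked} if some leg in $\cW$ starts above one of them and ends above the other. Linked points differ by $O(\eps)$ in $E$ and in $\B L$.

\begin{lemma}\label{climb}
There are $\delta_2,c_1>0$ such that the following holds for all small $\eps$. Every $y$ with $1-\delta_2\le E\le1-4c\eps$ and $|\B L-\B L_0|\le\delta_2$ is joined by one or two links to a point of energy at least $E+c_1\eps$.
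\end{lemma}

\begin{proof}
Otherwise there is a sequence with $\eps\to0$, $E\to1$ and $\B L\to\B L_0$ along which no gain exceeds $o(\eps)$. Put $K=\eps T'(E)$. Up to a constant factor this is the usual resonance overlap parameter. Passing to a subsequence, either $K\to0$ or $K$ is bounded below.

\emph{The case $K\to0$.} Here $1-E\gg\eps$, so all directions are available, and $T(\cE)=T(E)+o(1)$. We may assume that $t$ and $T=T(E)$ converge modulo the period. The forward and backward legs change the energy by
\[
\eps\Re\big[e^{i\psi}(B^+(t)-B^-(t+T))\big]+o(\eps)
\]
and
\[
\eps\Re\big[e^{i\psi}(B^-(t)-B^+(t-T))\big]+o(\eps).
\]
By (\ref{N2}), one of these is at least a fixed multiple of $\eps$ for a suitable $\psi$. This is a contradiction.

\emph{The case of $K$ bounded below.} We go back along one leg and forward along another that arrives at the same instant. Write $\chi=\arg(e^{i\psi}B^-(t))$. Consider the incoming directions with $a=|B^-(t)|\cos\chi\in[c,2c]$. They form two arcs, one for each sign of $\sin\chi$.

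On these arcs $\cE=E+\eps a\le1-2c\eps$ and $T'(\cE)\asymp T'(E)$. The departure time is continuous on each arc and equals $t-T(E+\eps a)+o(K)$. Both arcs therefore realize all departure times in a common interval of length at least $cK/2$.

Since $B^+$ runs along a nondegenerate ellipse, this interval contains a time $t_0$ for which $\phi=\arg(B^+(t_0)/B^-(t))$ has $|\sin\phi|$ bounded below. Choose the arc on which $\sin\chi\sin\phi\cos\phi\ge0$, and on it a leg that departs at $t_0$. Then
\begin{equation}\label{sign}
\sin\phi\,\sin(\chi+\phi)\ge\cos\chi\,\sin^2\phi ,
\end{equation}
and the right-hand side is bounded below.

From the departure point launch a new leg with angle $\tilde\chi$, measured in the same way as $\chi$. For this leg
\[
\tilde\cE=\cE+\eps|B^+(t_0)|\big[\cos(\tilde\chi+\phi)-\cos(\chi+\phi)\big]+o(\eps).
\]
The bracket vanishes at $\tilde\chi=-\chi-2\phi$. Its derivative there is $\sin(\chi+\phi)$, which is bounded away from zero by (\ref{sign}). The arrival time is $t+T(\tilde\cE)-T(\cE)+o(K)$. By the intermediate value theorem it equals $t$ for some $\tilde\chi=-\chi-2\phi+o(1)$.

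By (\ref{kep}) and (\ref{sign}), the energy on arrival then exceeds $E$ by
\[
\eps|B^-(t)|\big[\cos\chi-\cos(\chi+2\phi)\big]+o(\eps)\ge2c\eps\sin^2\phi+o(\eps).
\]
This is again a contradiction.
\end{proof}

We can now state and prove the result.

\begin{theorem}
Let $g,\omega>0$. Let $\B L_0$ be a vector not parallel to the field, with $0<L_0<g$ and $L_0$ outside the discrete set of zeros of $\Delta$. Then there is $\delta>0$ with the following property. For every compact set $\mathcal K$ of initial conditions in
\[
\{\,1-\delta<E<1,\ \ |\B L-\B L_0|<\delta\,\}
\]
there is $\eps_0>0$ such that, for every $0<\eps<\eps_0$ and every probability density on $\mathcal K$ prescribed at $t=0$, the orbits of {\rm(\ref{ham})} satisfy
\begin{equation}\label{main}
\lim_{R\to0}\ \operatorname{Prob}\{\,r(t)\to\infty\ \text{as}\ t\to+\infty\,\}=1 .
\end{equation}
\end{theorem}

\begin{proof}
Fix a small $\eps$ and a limit $\PP$.

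\emph{No trapped mass in the limit.} Consider points $y$ in a fixed small neighbourhood of $E=1$, $\B L=\B L_0$, independent of $\eps$. Above each of them $\cE$ covers an interval of length at least $16c\eps$. So there is an open arc of outgoing directions with $|\cE-1|>2c\eps$, and by Lemma \ref{map} each of these lies in $\cW$ or escapes.

If $u^+=0$ almost everywhere near $y$, then $h^+=0$ near this arc, and (\ref{key}) gives $u^-=0$ near $y$. The incoming directions give the converse. Call $y$ \emph{free} if these two equivalent conditions hold.

A point with $E\ge1-4c\eps$ is free. Indeed, an open set of directions above it escapes, $h^+=0$ there, and (\ref{key}) gives $u^-=0$.

Freeness also passes along links. Let $\zeta\in\cW$ lie above $y$ and $F\zeta$ above $y_1$. If $y$ is free, then $h^+=0$ near $\zeta$, so $h^-=0$ near $F\zeta$. By (\ref{key}), $u^+=0$ near $y_1$. The opposite direction is symmetric.

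Start from a point with $|E-1|<\delta$ and $|\B L-\B L_0|<\delta$. After $O(1+\delta/\eps)$ applications of Lemma \ref{climb} we reach $E\ge1-4c\eps$. The total change of $\B L$ is $O(\delta+\eps)$. For a small $\delta$ independent of $\eps$, the whole chain stays in the region where the lemmas apply. So every such point is free.

For small $\eps$, the point orbits that start in $\mathcal K$ reach the origin in bounded time. Their data lie in a compact union $\mathcal C$ of circles over free points, and $\mathcal C\subset\cW$. The law of these data is absolutely continuous with respect to $\nu$. On $\mathcal C$ we have $h^+=0$, because $u^+=0$. By Lemma \ref{leak}, $\PP$-almost every sequence with $\zeta_0^-\in\mathcal C$ ends with an escaping leg after finitely many steps.

\emph{Return to finite $R$.} Let $\eta>0$. We can choose an integer $n$, a compact set $\cD_0\subset\cD$ and a compact set $\mathcal X$ of escaping data with two properties:
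\begin{itemize}
\item The legs from $\mathcal X$ never re-enter some fixed ball about the origin.
\item Except for $\PP$-measure $\eta$, a sequence with $\zeta_0^-\in\mathcal C$ has $\zeta_0^+,\dots,\zeta_{j-1}^+\in\cD_0$ and $\zeta_j^+\in\mathcal X$ for some $j\le n$.
\end{itemize}
For large $\Lambda$ in our subsequence, the second property holds under $\PP_\Lambda$ with $2\eta$ in place of $\eta$.

On compact sets, one ideal step has Lipschitz constant $O(\Lambda)$. By (\ref{pass}), the true collision data therefore stay within $O(R\Lambda^{n+1})=o(1)$ of these ideal sequences. In particular the true $\zeta_j^+$ lies in an $o(1)$-neighbourhood of $\mathcal X$. Its law is at most $\nu$, and the part of this neighbourhood outside $\mathcal X$ has measure $o(1)$. So, apart from a set of measure $o(1)$, it lies in $\mathcal X$ and the true orbit escapes.

The data in $\mathcal C$ that do not lead to escape thus have measure at most $2\eta+o(1)$. Here $\eta$ is arbitrary, and every sequence $R\to0$ has a subsequence of the kind used. This proves (\ref{main}).
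\end{proof}

For $0<q<1$, define the critical field $\eps_{cr}(R)$ as the infimum of the amplitudes that ionize at least the fraction $q$ of the ensemble. The Theorem gives $\limsup_{R\to0}\eps_{cr}(R)\le\eps$ for every small $\eps>0$, so
\begin{equation}\label{new}
\lim_{R\to0}\eps_{cr}(R)=0 .
\end{equation}
Since $\delta$ does not depend on $\eps$, the result includes fixed initial energies at which the overlap parameter $K=\eps T'(E)$ is arbitrarily small. The overlap criterion predicts no ionization there.

\section*{Conclusion}

For highly excited orbits with $0<L<Z\alpha$ and $\Delta(L)\ne0$, the one-dimensional estimate (\ref{old}) is replaced in three dimensions by (\ref{new}). In the point-nucleus limit their ionization by a weak field is complete. It is also stochastic in the literal sense: on the legs described by (\ref{kep}), each passage through the nucleus is followed by a fresh uniform orientation, although the equations contain no noise.

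The limit $R\to0$ is taken at fixed $\eps$, and the proof gives no rate. Applying the overlap criterion to the twist (\ref{pass}) suggests $\eps_{cr}\sim1/\ln(1/R)$, but we have not proved this. We have not treated deeply bound orbits or orbits that start with $L>Z\alpha$.

Finally, the Theorem concerns the classical model in which (\ref{old}) was derived. For a real heavy nucleus $\Lambda$ is only about $4$, and $L<Z\alpha$ is less than one quantum of angular momentum. Whether a trace of the effect remains in the Dirac equation is an open question.

\end{document}
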